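\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}[2]{\langle #1,#2\rangle}
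\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\res}{res}

\title{Entanglement ranks of multicomponent\\ quantum Hall states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the $\mathrm{SU}(C)$ Halperin states, $C\geq 2$, on the sphere and on any flat torus. The reduced density matrix of $a<N$ out of $N$ particles is supported on the whole space of quasihole states exactly when $a\leq N/C$. This proves the rank saturation conjecture for the two-component singlet states and fixes its range of validity for more components. The result extends to the unprojected Jain states on the sphere. Saturation for $a\leq N/C$ also holds with the colour-entangled boundary conditions of fractional Chern insulators. The main tool is a symmetry under Dunkl operators with negative integer coupling.
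\end{abstract}

\section{Introduction}

Two questions meet in this paper. One concerns powers of polynomials in one variable, and the other concerns entanglement in the fractional quantum Hall effect.

We begin with the algebra. Write $P_d$ for the polynomials in one variable of degree at most $d$. As $g$ runs over $P_b$, the products $g(x_1)\cdots g(x_a)$ span the symmetric polynomials of degree at most $b$ in each variable. It is much harder to say what the products $g(x_1)^m\cdots g(x_a)^m$ span. This amounts to finding the rank of a Foulkes--Howe map, a problem studied by Abdesselam and Chipalkatti \cite{AC} and recently solved by Raicu, Sam, Weyman and Yang \cite[Thm.~1.4]{RSWY}. For $a\leq b$ one obtains all symmetric polynomials of degree at most $mb$ in each variable. We shall need, and prove, a statement in which no symmetry is imposed: for every $M\geq1$ the polynomials
$$
\prod_{i=1}^{a}\frac{g(x_i)^M}{x_i-y_i}\,,\qquad g(x)=(x-y_1)\cdots(x-y_a),\qquad y\in\IC^a,
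$$
span the full tensor power $P_{Ma-1}^{\otimes a}$.

In physics, Li and Haldane \cite{LH} proposed to identify a quantum Hall phase by counting the levels in the spectrum of a reduced density matrix. In the particle version of this test \cite{SRB} one keeps $a$ of the $N$ particles and traces out the others. For a model state, the resulting matrix $\rho_a$ is supported on the quasihole states of $a$ particles at the original flux. The \emph{rank saturation conjecture}, formulated in \cite{GEA} on the basis of numerical work, says that for $a\leq N/2$ all these states do occur, unless a symmetry forbids it. For the Laughlin states on the sphere it was reduced in \cite{GEA} to the injectivity of the map mentioned above, so that case now follows from \cite{RSWY}.

For particles with $C\geq2$ internal states, or colours, the basic model states are the singlet states of Halperin \cite{Halp}. They have exponent $m+1$ between equal colours and $m$ between different ones. Here, as far as we know, only the upper bound and numerical results were available. Particle spectra of spinful states were examined in \cite{AR}. Sterdyniak, Repellin, Bernevig and Regnault \cite{SRBR} used them to recognize Halperin states in bands of Chern number $C$. They pointed out that colour conservation obstructs saturation when $a>N/C$, and they observed the full quasihole count below this value. The model states for such bands live on a torus whose boundary conditions mix the colours \cite{WRB}. The quasihole count remains a working diagnostic for them, with the caveat that it need not be attained \cite{HLHF}. For the unprojected Jain states with two Landau levels, saturation was checked for up to ten particles in \cite{PBP}, where the same counting was expected for more levels.

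We prove that the obstruction noted in \cite{SRBR} is the only obstruction to saturation. Let $C\geq2$, $m\geq1$ and $1\leq a\leq N/C$. Then every quasihole state occurs, so that
$$
\rk\rho_a=\binom{R}{a}\quad\text{on the sphere},\qquad
\rk\rho_a=\frac{(1+mC)N}{a}\binom{R-1}{a-1}\quad\text{on the torus},
$$
where $R=N+mC(N-a)$. The torus has arbitrary modulus, and the boundary conditions may twist or permute the colours. For $C=2$, which includes the $(2,2,1)$ and $(3,3,2)$ states and the unprojected Jain state at filling $2/5$, this is the whole range of the conjecture. When colour is conserved, saturation fails for all $N/C<a<N$. We do not determine the smaller ranks which occur for $C\geq3$ and $N/C<a\leq N/2$.

The sections are arranged as follows. Sect.~\ref{se:sph} describes the states on the sphere and turns saturation into a spanning problem. In Sect.~\ref{se:ker} we prove the algebraic statement above by means of Dunkl operators. The ranks on the sphere, for both Halperin and Jain states, are deduced in Sect.~\ref{se:rs}. The zero modes on the torus are set up and bounded in number in Sect.~\ref{se:tor}. In Sect.~\ref{se:rt} we show that the bound is attained, by gathering almost all particles near one point, where the result for the sphere applies. The published results that we use are stated in App.~\ref{se:bg}, and two calculations are postponed to App.~\ref{se:comp}.

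\section{The Halperin states on the sphere}\label{se:sph}

The integers $C\geq2$ and $m\geq1$ are fixed from now on. We set $\IN=\{0,1,\dots\}$, write $|\bv|$ for the sum of the entries of a vector $\bv$, and denote standard basis vectors by $e_\alpha$. A tensor product $P_{d_1}\otimes\dots\otimes P_{d_a}$ is viewed as a space of polynomials in $x_1,\dots,x_a$. The letter $b$ stands for the number $N-a$ of traced particles.

\subsection{The zero modes}

In a stereographic coordinate, the lowest Landau level of a monopole of flux $\phi$ is the space $P_\phi$ \cite{Hald}. Choose positive integers $\bn=(n_1,\dots,n_C)$ with sum $N$, and take as one-particle space
$$
\cH=\bigoplus\nolimits_{\alpha=1}^{C}P_{n_\alpha-1+m(N-1)}\,e_\alpha .
$$
The singlet case is $n_\alpha=N/C$ for all $\alpha$. Unequal values will be needed for the torus.

A wave function of $a$ particles is an element of $\cH^{\otimes a}$ on which transpositions act by the sign $(-1)^{m+1}$. It is a \emph{zero mode}, or quasihole state, if it is divisible by $\Delta^m$, where $\Delta=\prod_{i<l}(x_i-x_l)$. In the singlet case these are the states annihilated by the colour-independent pseudopotentials $V_0,\dots,V_{m-1}$. Division by $\Delta^m$ lowers each degree by $m(a-1)$ and leaves an antisymmetric tensor. Hence the space of zero modes is
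\begin{equation}\label{zs}
\cZ_a=\Delta^m\cdot\bigwedge\nolimits^{a}\Big(\bigoplus\nolimits_\alpha P_{n_\alpha-1+mb}\,e_\alpha\Big),
\qquad \dim\cZ_a=\binom{N+mCb}{a}.
\end{equation}
For $a=N$ it is a line, spanned by the Halperin state $\Psi$. This state has $n_\alpha$ particles of colour $\alpha$. If the $i$-th particle has colour $\alpha_i$ and position $z_i$, the corresponding component is
\begin{equation}\label{halp}
\Psi=\pm\prod\nolimits_{i<l}(z_i-z_l)^{m+\delta_{\alpha_i\alpha_l}} .
\end{equation}

It is convenient to work in one colour sector at a time. Given $\ba\in\IN^C$ with $|\ba|=a$, fix colours $\alpha_1,\dots,\alpha_a$ among which $\alpha$ occurs $a_\alpha$ times. A wave function is determined by its components for these assignments, one for each $\ba$. Let $\Alt$ be antisymmetrization over the permutations which preserve the colours, and put $\Delta_\ba=\prod_{i<l,\ \alpha_i=\alpha_l}(x_i-x_l)$. For $\bb\in\IN^C$ set
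$$
d_\alpha=b_\alpha+m|\bb| .
$$
Let $\cS_{\ba,\bb}$ be the space of polynomials which are symmetric in the variables of each colour and have degree at most $d_{\alpha_i}$ in $x_i$. Then
\begin{equation}\label{alt}
\Alt\Big(\bigotimes\nolimits_{i}P_{d_{\alpha_i}+a_{\alpha_i}-1}\Big)=\Delta_\ba\,\cS_{\ba,\bb}.
\end{equation}
When $\ba+\bb=\bn$, the sector $\ba$ of $\cZ_a$ is therefore $\Delta^m\Delta_\ba\,\cS_{\ba,\bb}$.

\subsection{The reduced density matrix}

Let $\rho_a$ be the partial trace of $|\Psi\rangle\langle\Psi|$ over the last $b$ particles, and let $\cR_a$ be its range. This range consists of the contractions of $\Psi$ with linear functionals on $\cH^{\otimes b}$. Such functionals are combinations of point evaluations. Thus $\cR_a$ is the span of the functions $\Psi(\,\cdot\,,y)$, where $y$ runs over the positions and colours of the traced particles. It does not depend on the scalar product, and it is contained in $\cZ_a$.

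\begin{defi}
The rank of $\rho_a$ is \emph{saturated} if $\cR_a=\cZ_a$.
\end{defi}

For $\ba,\bb\in\IN^C$, give the variables $y_j$ colours $\beta_j$ according to $\bb$, and define
\begin{equation}\label{kab}
K_{\ba,\bb}(x,y)=\prod\nolimits_{i,j}(x_i-y_j)^{m+\delta_{\alpha_i\beta_j}} .
\end{equation}
This polynomial is monic of degree $d_{\alpha_i}$ in $x_i$. Let $\cW_{\ba,\bb}\subset\cS_{\ba,\bb}$ be the span of the $K_{\ba,\bb}(\,\cdot\,,y)$ as $y$ varies. By continuity, any dense set of values of $y$ gives the same span.

\begin{lemm}\label{le:red}
The space $\cR_a$ is the direct sum of the spaces $\Delta^m\Delta_\ba\,\cW_{\ba,\bn-\ba}$, over those $\ba$ with $|\ba|=a$ and $a_\alpha\leq n_\alpha$ for all $\alpha$.
\end{lemm}
\begin{proof}
If the traced particles have colour content $\bb$, then $\Psi(\,\cdot\,,y)$ lies in the sector $\ba=\bn-\bb$. By \eqref{halp} it equals $\Delta^m\Delta_\ba K_{\ba,\bb}$ times a nonzero polynomial in $y$ alone.
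\end{proof}

\section{The non-symmetric kernel}\label{se:ker}

In this section $a\geq1$ and $M\geq1$ are arbitrary, and $d=Ma-1$. We study the polynomial
\begin{equation}\label{om}
\Omega(x,y)=\prod_{i=1}^{a}\frac{1}{x_i-y_i}\ \prod_{i,j=1}^{a}(x_i-y_j)^M ,
\end{equation}
which has degree $d$ in each variable. Up to inversion of the $y_j$, it is Sahi's kernel for non-symmetric Jack polynomials \cite{Sahi}. The value of the parameter is one at which those polynomials can have poles, and we do not use them.

Two other ideas come from the literature. The generating function in \eqref{fi} is a logarithmic variant of one introduced by Dunkl \cite{D98}. The use of a complete intersection and its socle follows the treatment of finite-dimensional modules over Cherednik algebras by Chmutova and Etingof \cite{CE}.

\subsection{The Dunkl symmetry}

We use the Dunkl operators with coupling $-M$,
\begin{equation}\label{dun}
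D_i=\frac{\partial}{\partial x_i}-M\sum_{l\neq i}\frac{1-s_{il}}{x_i-x_l}\,,
\end{equation}
where $s_{il}$ exchanges $x_i$ and $x_l$. They commute, and they preserve $P_d^{\otimes a}$. The bilinear form $\hs{p}{q}=(p(D)q)(0)$ on $\IC[x_1,\dots,x_a]$ is symmetric. Since the coupling is an integer, it is also nondegenerate (see App.~\ref{se:dunkl}).

\begin{prop}\label{pr:stable}
The span of the polynomials $\Omega(\,\cdot\,,y)$, $y\in\IC^a$, is stable under all $D_i$ and contains $(x_1\cdots x_a)^d$.
\end{prop}
\begin{proof}
Let $D_i^y$ be the operator \eqref{dun} in the variables $y$. In App.~\ref{se:c1} we check that
\begin{equation}\label{inter}
D_i\,\Omega=-D_i^y\,\Omega .
\end{equation}
The span in question is also the span of the coefficients of $\Omega$, expanded as a polynomial in $y$. The coefficients of $D_i^y\Omega$ are linear combinations of these, which gives the stability. Finally, $\Omega(x,0)=(x_1\cdots x_a)^d$.
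\end{proof}

\subsection{The dual of the tensor power}

Put $E(z)=\prod_{j=1}^a(1-x_jz)$. Define homogeneous polynomials $f_1,\dots,f_a$ of degree $d+1$ by
\begin{equation}\label{fi}
f_i(x)=\text{coefficient of } z^{d+1}\text{ in }\ \frac{E(z)^M\log E(z)}{1-x_iz}\,.
\end{equation}

\begin{lemm}\label{le:orth}
The ideal $(f_1,\dots,f_a)$ is orthogonal to $P_d^{\otimes a}$.
\end{lemm}
\begin{proof}
Let $g_i=E^M/(1-x_iz)$ and $j\neq i$. We have $D_jg_i=0$, by App.~\ref{se:c2}. Since $\log E$ is symmetric in the variables $x$, it follows that
$$
D_j(g_i\log E)=g_i\,\frac{\partial\log E}{\partial x_j}=-\frac{z\,E(z)^M}{(1-x_iz)(1-x_jz)}\,.
$$
This is a polynomial in $z$ of degree at most $Ma-1=d$. Hence $D_jf_i=0$.

A monomial of degree $d+1$ in $P_d^{\otimes a}$ is not a power of $x_i$. So it has the form $x_jp$ with $j\neq i$, and $\hs{x_jp}{f_i}=\hs{p}{D_jf_i}=0$. Monomials of other degrees are orthogonal to $f_i$ by homogeneity. Thus $f_i$ is orthogonal to $P_d^{\otimes a}$. For any polynomial $q$ and any $p\in P_d^{\otimes a}$ we then get $\hs{qf_i}{p}=\hs{f_i}{q(D)p}=0$.
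\end{proof}

\begin{lemm}\label{le:zero}
The only common zero of $f_1,\dots,f_a$ is the origin.
\end{lemm}
\begin{proof}
Suppose that $x\neq0$ is a common zero, and let $v_1,\dots,v_r$ be the distinct nonzero values among its coordinates. Put $S(z)=\prod_{s}(1-v_sz)$ and
$$
\varphi(z)=\frac{E(z)^M\log E(z)}{S(z)}=\sum\nolimits_j c_jz^j ,
$$
with $c_j=0$ for $j<0$. The polynomials $S/(1-v_sz)$ form a basis of $P_{r-1}$. The equations $f_i(x)=0$ therefore imply that $p\,\varphi$ has no term in $z^{d+1}$ for any $p\in P_{r-1}$. In other words,
\begin{equation}\label{van}
c_{d+1}=c_d=\dots=c_{d+2-r}=0 .
\end{equation}
On the other hand,
$$
(S\varphi)'=M\,\frac{SE'}{E}\,\varphi+E^{M-1}E' .
$$
Here $SE'/E\in P_{r-1}$ and $E^{M-1}E'\in P_d$. Compare the coefficients of $z^j$ for $j\geq d+1$. Since $S(0)=1$, this expresses $(j+1)c_{j+1}$ as a linear combination of $c_j,\dots,c_{j+1-r}$. Starting from \eqref{van}, we find that all later coefficients vanish. So $\varphi$ is a polynomial and $\log E$ is a rational function. This is impossible, because $E'/E$ has a nonzero residue at $1/v_1$.
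\end{proof}

\begin{theo}\label{th:span}
The polynomials $\Omega(\,\cdot\,,y)$, $y\in\IC^a$, span $P_{Ma-1}^{\otimes a}$.
\end{theo}
\begin{proof}
By Lemma~\ref{le:zero} and App.~\ref{se:ci}, the graded algebra $A=\IC[x]/(f_1,\dots,f_a)$ has dimension $(d+1)^a$. Each of its nonzero ideals contains the top component $A_{ad}$.

By Lemma~\ref{le:orth} the form $\hs{\cdot}{\cdot}$ induces a pairing of $A$ with $P_d^{\otimes a}$. No nonzero element of $P_d^{\otimes a}$ is orthogonal to $A$, because the form is nondegenerate on $\IC[x]$. The two spaces have the same dimension, so the pairing is perfect. In particular $A_{ad}$ pairs nontrivially with $(x_1\cdots x_a)^d$, which is the only monomial of degree $ad$ in $P_d^{\otimes a}$.

Let $W$ be the span in the statement. By Prop.~\ref{pr:stable} its annihilator is an ideal of $A$ which does not contain $A_{ad}$. The annihilator is therefore zero, and $W=P_d^{\otimes a}$.
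\end{proof}

\begin{rema}
Take $M=m+1$ and antisymmetrize $\Omega$ over all the $x_i$. By Cauchy's determinant the result is $\pm\Delta(x)\Delta(y)\prod_{i,j}(x_i-y_j)^m$. Thus the case $a=b$ of \cite[Thm.~1.4]{RSWY} is the antisymmetric part of Thm.~\ref{th:span}. For coloured particles the other symmetry types are needed as well.
\end{rema}

\section{The ranks on the sphere}\label{se:rs}

We first treat the smallest system in which saturation is possible, and then add traced particles one at a time.

\subsection{The Halperin states}

\begin{lemm}\label{le:add}
Let $\mu_i\geq1$ and $t_i\geq a\mu_i-1$ be integers, for $i=1,\dots,a$. Then
$$
\sum_{w\in\IC}\ \prod_{i=1}^a(x_i-w)^{\mu_i}\cdot\bigotimes_{i=1}^a P_{t_i}=\bigotimes_{i=1}^a P_{t_i+\mu_i}\,.
$$
\end{lemm}
\begin{proof}
Fix distinct points $w_0,\dots,w_a$. For $p\in P_{t_i+\mu_i}$, expand $p/\prod_l(x-w_l)^{\mu_i}$ in partial fractions and multiply back by the denominator. Since $(a+1)\mu_i-1\leq t_i+\mu_i$, this writes $p$ as a sum of elements of $P_{t_i+\mu_i}$. Each of them is divisible by $(x-w_l)^{\mu_i}$ for all $l$ with at most one exception.

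A tensor product of $a$ such elements has at most $a$ exceptional indices, while there are $a+1$ points. It is therefore divisible by $\prod_i(x_i-w_l)^{\mu_i}$ for some $l$. The other inclusion is clear.
\end{proof}

\begin{prop}\label{pr:sector}
Let $\ba,\bb\in\IN^C$ and $a=|\ba|\geq1$. If $a_\alpha+b_\alpha\geq a$ for every colour $\alpha$, then $\cW_{\ba,\bb}=\cS_{\ba,\bb}$.
\end{prop}
\begin{proof}
Put $M=1+m(C-1)$. Since $C\geq2$, we have $M\geq m+1$.

Suppose first that $b_\alpha=a-a_\alpha$ for all $\alpha$. Then $|\bb|=(C-1)a$ and $d_\alpha+a_\alpha=Ma$. Choose $w\in\IC^a$. At each point $w_j$ place $C-1$ of the variables $y$, one of each colour different from $\alpha_j$. This uses exactly $b_\alpha$ variables of colour $\alpha$. With $h(x)=\prod_j(x-w_j)$, the kernel \eqref{kab} becomes
$$
K_{\ba,\bb}(x,y)=\prod_{i=1}^a\frac{h(x_i)^M}{\prod_{j:\,\alpha_j=\alpha_i}(x_i-w_j)}\,.
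$$
Cauchy's determinant, applied once for each colour, gives
$$
\Alt\,\Omega(x,w)=\pm\,\Delta_\ba(x)\,\Delta_\ba(w)\,K_{\ba,\bb}(x,y).
$$
By Thm.~\ref{th:span} and \eqref{alt}, the left-hand sides span $\Delta_\ba\cS_{\ba,\bb}$ as $w$ varies. Hence $\cW_{\ba,\bb}=\cS_{\ba,\bb}$.

Now assume the statement for some $\bb$ satisfying the hypothesis, and add a variable $w$ of colour $\beta$. This multiplies the kernel by $\prod_i(x_i-w)^{\mu_i}$, with $\mu_i=m+\delta_{\alpha_i\beta}$, and it raises $d_{\alpha_i}$ by $\mu_i$. The numbers $t_i=d_{\alpha_i}+a_{\alpha_i}-1$ satisfy $t_i\geq Ma-1\geq a\mu_i-1$, so Lemma~\ref{le:add} applies. Multiplication by $\prod_i(x_i-w)^{\mu_i}$ commutes with $\Alt$. Using \eqref{alt} on both sides of the lemma, we obtain
$$
\cW_{\ba,\bb+e_\beta}=\sum_{w}\prod_i(x_i-w)^{\mu_i}\,\cS_{\ba,\bb}=\cS_{\ba,\bb+e_\beta}\,.
$$
The proposition follows by induction.
\end{proof}

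\begin{theo}\label{th:sphere}
Let $C\geq2$, $m\geq1$ and $1\leq a<N$. On the sphere, the rank of $\rho_a$ is saturated if and only if $a\leq\min_\alpha n_\alpha$. For the singlet state the condition is $a\leq N/C$, and in that range
$$
\rk\rho_a=\binom{N+mC(N-a)}{a}.
$$
\end{theo}
\begin{proof}
If $a\leq\min_\alpha n_\alpha$, every sector $\ba$ occurs in Lemma~\ref{le:red}, and Prop.~\ref{pr:sector} applies to each of them.

Suppose instead that $a>n_\alpha$ for some $\alpha$. In \eqref{zs} the colour $\alpha$ has $n_\alpha+mb\geq n_\alpha+1$ orbitals. So $\cZ_a$ contains a nonzero state with more than $n_\alpha$ particles of that colour. By Lemma~\ref{le:red} this state is not in $\cR_a$.
\end{proof}

The theorem is an equality of spaces, so it also gives the counting for each value of the conserved quantities. For the singlet state with $n=N/C$ and $a\leq n$, the levels in the sector $\ba$ are counted, according to their angular momentum above the lowest value, by the product of Gaussian polynomials
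$$
\prod_{\alpha=1}^{C}\begin{bmatrix} n+mb\\ a_\alpha\end{bmatrix}_q .
$$
When all $a_\alpha$ tend to infinity this converges to $\prod_{j\geq1}(1-q^j)^{-C}$, the character of $C$ chiral bosons. Since $\rho_a$ and $\rho_{N-a}$ have the same rank, for $C=2$ the theorem determines the rank for every cut.

\subsection{The Jain states}

Sections of the monopole bundle of flux $\phi\geq0$ are functions of weight $\phi$ on the sphere $|u|^2+|v|^2=1$ in $\IC^2$. The Landau level of index $s$ consists of the harmonic polynomials of degree $\phi+s$ in $(u,v)$ and degree $s$ in $(\bar u,\bar v)$.

Let $N=Cn$ with $n\geq C$. The unprojected Jain state \cite{Jain} at filling $C/(mC+1)$ is the product of $\prod_{i<l}(u_iv_l-u_lv_i)^m$ with the Slater determinant of the lowest $C$ levels, filled at flux $n-C$. The composite fermion count for $a$ particles is the number of ways of placing them in $C$ levels at the effective flux $n-C+mb$. These levels contain $C(n+mb)$ orbitals.

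\begin{prop}
For the unprojected Jain state, the rank of $\rho_a$ equals the composite fermion count $\binom{C(n+mb)}{a}$ if $1\leq a\leq n$. It is strictly smaller if $n<a<N$.
\end{prop}
\begin{proof}
The decomposition into harmonic polynomials identifies the sum of the lowest $C$ levels with the space of all polynomials of bidegree $(\phi+C-1,C-1)$. This space is $P_{\phi+C-1}\otimes\IC^C$, with the monomials $\bar u^{\alpha-1}\bar v^{C-\alpha}$ in the role of colours. Multiplication by a holomorphic polynomial acts on the first factor only. So the identification takes the Jain state to the singlet Halperin state. Ranks do not depend on the scalar product, and Thm.~\ref{th:sphere} applies.
\end{proof}

This proves, for all sizes, the counting found in \cite{PBP} for two levels. For three or more levels it shows that the same counting does not hold all the way up to $a=N/2$.

\begin{rema}
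One may also divide the sphere into two regions with nonempty interiors. Restriction of the one-particle states to either region is injective, since they are real analytic. Hence, as in \cite{RSS}, the block of the real-space density matrix with $a$ particles in the first region has the same rank as $\rho_a$. The results of this section apply to it without change.
\end{rema}

\section{The Halperin states on the torus}\label{se:tor}

The description of torus states by theta functions goes back to \cite{HR} for one component and to \cite{KW} for several. We give it in a form which allows the boundary conditions to permute the colours. Our conventions for theta functions are in App.~\ref{se:theta}.

\subsection{The bundles}

Let $X=\IC/\Lambda$. Choose sublattices $\Lambda_1,\dots,\Lambda_r$ of $\Lambda$ whose indices $C_1,\dots,C_r$ add up to $C$, and put $Y_c=\IC/\Lambda_c$. Assume that the numbers $N_c=C_cN/C$ are integers. Take any line bundles $L_c$ on $Y_c$ with
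$$
\deg L_c=N_c+mC_cN .
$$
The direct sum $\cE$ of their direct images on $X$ has rank $C$ and degree $(1+mC)N$. Every polystable bundle with this rank and degree is of this form, because a stable bundle on $X$ is the direct image of a line bundle under an isogeny \cite{Oda}.

For $r=C$ the colours are conserved, and we have the usual Halperin states with an arbitrary twist for each colour. In the colour-entangled boundary conditions of \cite{WRB} the colours are shifted cyclically along one period. There is then one torus $Y_c$ for each orbit of the shift.

Wave functions of $a$ particles are holomorphic sections of $\cE^{\boxtimes a}$ on which transpositions act by $(-1)^{m+1}$. The zero modes, which form the space $\cZ_a$, are those vanishing to order at least $m$ on the diagonals of $X^a$. The ground states are now degenerate. As in \cite{SRBR}, we let $\rho_a$ be the partial trace of their uniform mixture. Its range $\cR_a\subset\cZ_a$ is spanned by the functions $\Psi(\,\cdot\,,y)$ with $\Psi\in\cZ_N$.

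A wave function splits into sectors, labelled by the numbers $\bk=(k_1,\dots,k_r)$ of particles on the tori $Y_c$. In each sector it is an entire function on $\IC^a$. For a particle $z$ on $Y_c$ and a particle $z'$ on $Y_{c'}$ put
$$
G(z,z')=\vartheta_\Lambda(z-z')^m\,\vartheta_{\Lambda_c}(z-z')^{\delta_{cc'}},
\qquad J(x)=\prod\nolimits_{i<l}G(x_i,x_l).
$$
A zero mode is divisible by the factors $\vartheta_\Lambda(x_i-x_l)^m$. The quotient is antisymmetric in the variables on each $Y_c$, so it vanishes when two of them agree modulo $\Lambda_c$. A zero mode thus has the form $J\cdot F$, with $F$ entire and symmetric in the variables on each $Y_c$.

Write $Z_c$ for the sum of the variables on $Y_c$, and set $\bZ=(Z_1,\dots,Z_r)$ and $Z=\sum_cZ_c$. If $x_i$ is on $Y_c$ and $\omega\in\Lambda_c$, the shift $x_i\mapsto x_i+\omega$ multiplies $J$ by a constant times
$$
\exp\Big(\frac{\pi\bar\omega}{|\Lambda_c|}\big(k_cx_i-Z_c+mC_c(ax_i-Z)\big)\Big).
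$$
The condition that $J\cdot F$ be a section is therefore
\begin{equation}\label{qp}
F(\dots,x_i+\omega,\dots)=\chi_c(\omega)\exp\Big(\frac{\pi\bar\omega}{|\Lambda_c|}\big(\ell_c\,x_i+Z_c+mC_cZ\big)\Big)F(x),
\end{equation}
for certain nonzero constants $\chi_c(\omega)$, where
\begin{equation}\label{ell}
\ell_c=N_c-k_c+mC_cb .
\end{equation}
For arbitrary $\bk$, $\bl$ and $\chi$, let $\cF(\bk,\bl,\chi)$ be the space of entire functions which are symmetric in the variables on each $Y_c$ and satisfy \eqref{qp}.

\subsection{The ground states}

For $I\subset\{1,\dots,r\}$ consider the torus $Y_I=\prod_{c\in I}Y_c$ and the positive definite Hermitian form
$$
H_I(\bZ,\bZ)=\sum_{c\in I}\frac{|Z_c|^2}{|\Lambda_c|}+\frac{m}{|\Lambda|}\Big|\sum_{c\in I}Z_c\Big|^2 .
$$
By App.~\ref{se:theta}, the space of sections of a line bundle on $Y_I$ with this form has dimension
\begin{equation}\label{hI}
h_I=\det H_I\cdot\prod_{c\in I}|\Lambda_c|=1+m\sum_{c\in I}C_c\,.
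\end{equation}

\begin{lemm}\label{le:com}
Let $I=\{c: k_c\geq1\}$. If $\ell_c=0$ for all $c\in I$, the elements of $\cF(\bk,\bl,\chi)$ depend only on $(Z_c)_{c\in I}$, and $\dim\cF(\bk,\bl,\chi)\leq h_I$. If $\ell_c<0$ and $k_c\geq2$ for some $c$, then $\cF(\bk,\bl,\chi)=0$.
\end{lemm}
\begin{proof}
Let $x_i$ and $x_l$ be two variables on $Y_c$. By \eqref{qp}, the function
$$
w\mapsto F(\dots,x_i+w,\dots,x_l-w,\dots)
$$
is a theta function of degree $2\ell_c$ for $\Lambda_c$, and it is periodic when $\ell_c=0$. So it vanishes if $\ell_c<0$ and is constant if $\ell_c=0$. Under the first hypothesis, \eqref{qp} then says that $F$ is a theta function of $(Z_c)_{c\in I}$ for the form $H_I$.
\end{proof}

Take $a=N$. In a sector with $\bk\neq(N_1,\dots,N_r)$ we have $k_c>N_c\geq1$ for some $c$. Then $\ell_c<0$, and there are no zero modes. In the remaining sector $\bl=0$. The multipliers in \eqref{qp} are quotients of factors of automorphy, so they define a line bundle on $\prod_cY_c$. Let $\Theta$ be its space of sections, viewed as functions on $\IC^r$. We conclude that
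\begin{equation}\label{gs}
\cZ_N=\{J\cdot\theta(\bZ):\theta\in\Theta\},\qquad\dim\cZ_N=1+mC .
\end{equation}

\begin{lemm}\label{le:res}
For any $\bZ_0\in\IC^r$ and any $I$, the restrictions of the elements of $\Theta$ to the affine subspace $\bZ_0+\IC^I$ form a space of dimension $h_I$.
\end{lemm}
\begin{proof}
We restrict one coordinate at a time. For $c\in I$, a translate of $Y_{I\setminus\{c\}}$ is a divisor in $Y_I$ with Hermitian form $|Z_c|^2/|\Lambda_c|$. Since $m\geq1$, the difference $H_I-|Z_c|^2/|\Lambda_c|$ is still positive definite. The corresponding line bundle has $H^1=0$, so restriction of sections to the divisor is surjective. The dimension is then given by \eqref{hI}.
\end{proof}

\subsection{The number of zero modes}

\begin{prop}\label{pr:upper}
Let $1\leq a\leq N/C$ and $R=N+mCb$. Then
\begin{equation}\label{upper}
\dim\cZ_a\leq\binom{R}{a}+mC\binom{R-1}{a-1}.
\end{equation}
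\end{prop}
\begin{proof}
Put $B(\bk,\bl)=\prod_c\binom{\ell_c+k_c}{k_c}$, with the value $0$ if some $k_c$ is negative. We claim that, for all $\bk,\bl\in\IN^r$ and all $\chi$,
\begin{equation}\label{claim}
\dim\cF(\bk,\bl,\chi)\leq B(\bk,\bl)+m\sum\nolimits_cC_c\,B(\bk-e_c,\bl).
\end{equation}
If $\ell_c=0$ whenever $k_c\geq1$, this is Lemma~\ref{le:com}. Otherwise choose $c$ with $k_c\geq1$ and $\ell_c\geq1$. Setting one variable on $Y_c$ equal to $0$ maps $\cF(\bk,\bl,\chi)$ into $\cF(\bk-e_c,\bl,\chi)$. An element of the kernel is divisible by $\prod\vartheta_{\Lambda_c}(x_i)$, the product being over the variables on $Y_c$. The quotient lies in $\cF(\bk,\bl-e_c,\chi')$, for a fixed $\chi'$. By Pascal's rule, the right-hand side of \eqref{claim} is the sum of its values at $(\bk-e_c,\bl)$ and at $(\bk,\bl-e_c)$. The claim follows by induction on $|\bk|+|\bl|$.

For the sectors of $\cZ_a$ we have $k_c\leq a\leq N_c$, so the numbers \eqref{ell} are nonnegative. The sums $\ell_c+k_c=N_c+mC_cb$ do not depend on $\bk$, and they add up to $R$. Summing \eqref{claim} over $|\bk|=a$ with Vandermonde's identity gives \eqref{upper}.
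\end{proof}

\section{The ranks on the torus}\label{se:rt}

We now show that $\dim\cR_a$ reaches the bound \eqref{upper}. In the next two subsections we assume $1\leq a\leq N/C$. By \eqref{gs}, the space $\cR_a$ is the direct sum of its sectors. After division by $J(x)$, the sector $\bk$ is spanned by the functions
\begin{equation}\label{col}
x\mapsto\theta\big(\bZ(x)+\bZ(y)\big)\prod\nolimits_{i,j}G(x_i,y_j),
\end{equation}
where $\theta\in\Theta$ and $y$ has $N_c-k_c$ points on $Y_c$.

\subsection{The particles near one fibre}

For each $c$ choose representatives in $\Lambda$ of the $C_c$ cosets of $\Lambda_c$, and regard them as points on $Y_c$. This gives $C$ points $p_\alpha$, which form the fibre over $0\in X$. We call the labels $\alpha$ colours, and write $\alpha\in c$ when $p_\alpha$ is on $Y_c$. Near these points the pair factor behaves as it does on the sphere:
\begin{equation}\label{loc}
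G(p_\alpha+\eps\xi,\,p_\beta+\eps\eta)=\gamma_{\alpha\beta}\,\big(\eps(\xi-\eta)\big)^{m+\delta_{\alpha\beta}}\,\big(1+O(\eps)\big),
\qquad\gamma_{\alpha\beta}\neq0 .
\end{equation}

To single out one distribution of the particles among the $p_\alpha$, fix distinct numbers $0<u_\alpha<1$ and put
$$
Q(\bv)=\sum\nolimits_\alpha\big(\tfrac12v_\alpha^2+u_\alpha v_\alpha\big),\qquad\bv\in\IN^C .
$$
Raising $v_\alpha$ from $t$ to $t+1$ costs $t+\frac12+u_\alpha$. These costs are all distinct, and they increase with $t$. So when the sums $\sum_{\alpha\in c}v_\alpha$ are prescribed, $Q$ has a unique minimum point. It is obtained by filling the colours of each $Y_c$ in rotation, in order of increasing $u_\alpha$.

Let $\bn$ be the minimum point for the sums $N_c$. Each $n_\alpha$ equals $\lfloor N/C\rfloor$ or $\lceil N/C\rceil$, so $n_\alpha\geq a$. Let $\alpha(c)$ be the colour filled last on $Y_c$. For $I\subset\{1,\dots,r\}$ and any $\bv$, write
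$$
\bv^I=\bv-\sum\nolimits_{c\in I}e_{\alpha(c)} .
$$
Then $\bn^I$ is the minimum point when the sums for $c\in I$ are lowered by one.

For $\eps>0$ we define a matrix $\cM(\eps)$ with infinitely many rows and columns.
\begin{itemize}
\item A row is labelled by $(\ba,I,\xi,q)$, where $\ba\in\IN^C$, $|\ba|=a$, $\ba^I\in\IN^C$, $\xi\in\IC^{a-|I|}$ and $q\in(\IC\setminus\Lambda)^I$. It stands for a configuration $x$ with $a^I_\alpha$ particles at points $p_\alpha+\eps\xi_i$, for each $\alpha$, and one more particle at $q_c$ on $Y_c$, for each $c\in I$.
\item A column is labelled by $(\bb,\eta,\theta)$, where $\bb\in\IN^C$, $|\bb|=b$, $\bn-\bb\in\IN^C$, $\eta\in\IC^b$ and $\theta\in\Theta$. It stands for $\theta$ and a configuration $y$ with $b_\beta$ particles at points $p_\beta+\eps\eta_j$, for each $\beta$.
\end{itemize}
The entry is the value \eqref{col} if $x$ and $y$ together have $N_c$ particles on every $Y_c$. Otherwise it is zero. By construction $\rk\cM(\eps)\leq\dim\cR_a$.

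\begin{lemm}\label{le:lim}
After its rows and columns are multiplied by suitable powers of $\eps$, the matrix $\cM(\eps)$ converges entrywise, as $\eps\to0$, to a matrix $\cM_0$. The entries of $\cM_0$ vanish unless $\ba+\bb=\bn$. In that case they equal
\begin{equation}\label{entry}
\gamma\;K_{\ba^I,\bb}(\xi,\eta)\;\theta\Big(\bZ_0+\sum\nolimits_{c\in I}(q_c-p_{\alpha(c)})\,e_c\Big),
\end{equation}
where $\gamma\neq0$ depends only on the row and $\bZ_0=\big(\sum_{\alpha\in c}n_\alpha p_\alpha\big)_c$.
\end{lemm}
\begin{proof}
Consider an entry for which the particle numbers match. The factors $G(q_c,y_j)$ have finite nonzero limits, since $q_c\notin\Lambda$. By \eqref{loc}, the entry is $\eps^{\nu}$ times a quantity with a finite limit, where
$$
\nu=\ba^I\cdot\bb+m|\ba^I|\,b=Q(\ba^I+\bb)-Q(\ba^I)-Q(\bb)+m|\ba^I|\,b .
$$
Multiply the row by $\eps^{Q(\ba^I)-Q(\bn^I)-m|\ba^I|b}$ and the column by $\eps^{Q(\bb)}$. The exponent becomes $Q(\ba^I+\bb)-Q(\bn^I)$. On each $Y_c$ the vector $\ba^I+\bb$ has the same sum as $\bn^I$. So the exponent is positive unless $\ba^I+\bb=\bn^I$, that is, unless $\ba+\bb=\bn$.

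In that case \eqref{loc} gives the limit \eqref{entry}. The constant $\gamma$ is a product of factors $\gamma_{\alpha\beta}$ and $G(q_c,p_\beta)$. It is determined by the row, because $\bb=\bn-\ba$.
\end{proof}

\subsection{The rank of the limit}

\begin{lemm}\label{le:rank}
The matrix $\cM_0$ has rank $\binom{R}{a}+mC\binom{R-1}{a-1}$.
\end{lemm}
\begin{proof}
The matrix is block diagonal, with one block for each $\ba$. Fix $\ba$, put $\bb=\bn-\ba$, and divide the rows by the constants $\gamma$.

Define a linear map $\tau_I$ on $\cS_{\ba,\bb}$ as follows. For each $c\in I$, choose one variable of colour $\alpha(c)$ and take the coefficient of its highest allowed power, which is $d_{\alpha(c)}$. Since the kernel \eqref{kab} is monic, $\tau_IK_{\ba,\bb}=K_{\ba^I,\bb}$. Let $\res_I$ be restriction to $\bZ_0+\IC^I$. The arguments of $\theta$ in \eqref{entry} are dense in this subspace.

As $n_\alpha\geq a$ for all $\alpha$, Prop.~\ref{pr:sector} shows that the $K_{\ba,\bb}(\,\cdot\,,\eta)$ span $\cS_{\ba,\bb}$. The rank of the block is therefore the rank of the map
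\begin{equation}\label{map}
\bigoplus\nolimits_I\ \tau_I\otimes\res_I\qquad\text{on}\quad\cS_{\ba,\bb}\otimes\Theta ,
\end{equation}
where $I$ runs over the subsets with $\ba^I\in\IN^C$.

The space $\cS_{\ba,\bb}$ has a basis $\{M_\lambda\}$ of products of monomial symmetric functions. Here $\lambda$ consists of one list of $a_\alpha$ unordered exponents in $\{0,\dots,d_\alpha\}$ for each colour $\alpha$. Let $I(\lambda)$ be the set of those $c$ for which the list of colour $\alpha(c)$ contains $d_{\alpha(c)}$. The map $\tau_I$ kills $M_\lambda$ unless $I\subset I(\lambda)$. It sends the remaining $M_\lambda$ to distinct products of monomial symmetric functions.

It follows that $\sum_\lambda M_\lambda\otimes\theta_\lambda$ is in the kernel of \eqref{map} if and only if $\res_{I(\lambda)}\theta_\lambda=0$ for every $\lambda$. By Lemma~\ref{le:res}, the block has rank
$$
\sum\nolimits_\lambda\Big(1+m\sum\nolimits_{c\in I(\lambda)}C_c\Big).
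$$

The number of $\lambda$ is $\prod_\alpha\binom{n_\alpha+mb}{a_\alpha}$. The number of those with $c\in I(\lambda)$ is the same product, with the factor for $\alpha=\alpha(c)$ replaced by $\binom{n_\alpha+mb-1}{a_\alpha-1}$. Since $\sum_\alpha(n_\alpha+mb)=R$, summing over $\ba$ turns these two numbers into $\binom{R}{a}$ and $\binom{R-1}{a-1}$. Finally $\sum_cC_c=C$, which gives the result.
\end{proof}

\subsection{The saturation theorem}

\begin{theo}\label{th:torus}
Let $C\geq2$ and $m\geq1$. Let $\cE$ be a polystable bundle of rank $C$ and degree $(1+mC)N$ on any complex torus of dimension one. For $1\leq a\leq N/C$ the rank of $\rho_a$ is saturated, and
\begin{equation}\label{rkt}
\rk\rho_a=\frac{(1+mC)N}{a}\binom{N+mC(N-a)-1}{a-1}.
\end{equation}
If $\cE$ is a direct sum of line bundles, the rank is not saturated for $N/C<a<N$.
\end{theo}
\begin{proof}
A nonzero minor of $\cM_0$ involves finitely many entries. By Lemma~\ref{le:lim}, the corresponding minor of $\cM(\eps)$ is nonzero for small $\eps$. Together with Lemma~\ref{le:rank} and Prop.~\ref{pr:upper}, this gives
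$$
\binom{R}{a}+mC\binom{R-1}{a-1}\leq\dim\cR_a\leq\dim\cZ_a\leq\binom{R}{a}+mC\binom{R-1}{a-1}.
$$
So $\cR_a=\cZ_a$. The common value is \eqref{rkt}, because $R+mCa=(1+mC)N$.

For the last statement we have $r=C$ and $N_c=n=N/C$. Let $n<a<N$. Choose a sector with $k_1=n+1$ and $k_c\leq n$ for $c>1$, and let $I=\{c:k_c\geq1\}$. All the numbers \eqref{ell} are nonnegative, since $mb\geq1$. Dividing the multipliers in \eqref{qp} by those of $\prod_c\prod_{x_i\text{ on }Y_c}\vartheta_\Lambda(x_i)^{\ell_c}$ leaves the multipliers of a line bundle on $Y_I$ with form $H_I$. This bundle has nonzero sections, so the sector contains a nonzero zero mode. By \eqref{gs}, no element of $\cR_a$ has more than $n$ particles on $Y_1$.
\end{proof}

The number \eqref{rkt} counts the ways of placing $a$ particles on a ring of $(1+mC)N$ sites with mutual distances at least $1+mC$. For $m=1$ this is the $(1,C+1)$ generalized Pauli principle observed in \cite{SRBR}.

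\begin{rema}
For $C\geq3$, two things are left open. The first is the exact rank for $N/C<a\leq N/2$, which on the torus is known numerically to depend on the boundary conditions \cite{SRBR,WRB}. The second concerns sizes with $N$ not divisible by $C$. There the data of \cite{SRBR} indicate saturation for the one further value $a=\lceil N/C\rceil$. Our argument needs $n_\alpha\geq a$ for every colour and does not reach that value.
\end{rema}

\appendix

\section{Background material}\label{se:bg}

These are the general results used in the text.

\subsection{Dunkl operators}\label{se:dunkl}

For $\kappa\in\IC$, the operators
$$
D_i=\frac{\partial}{\partial x_i}+\kappa\sum_{l\neq i}\frac{1-s_{il}}{x_i-x_l},\qquad i=1,\dots,a,
$$
act on $\IC[x_1,\dots,x_a]$, lower the degree by one, and commute \cite{D89}. The bilinear form $\hs{p}{q}=(p(D)q)(0)$ is symmetric and satisfies $\hs{x_ip}{q}=\hs{p}{D_iq}$. Homogeneous polynomials of different degrees are orthogonal.

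By a theorem of Dunkl, de Jeu and Opdam \cite{DJO}, the form is degenerate exactly when $\kappa=-j/l$, for integers $j\geq1$ and $2\leq l\leq a$ with $j/l\notin\IZ$. In particular it is nondegenerate for every integer $\kappa$.

\subsection{Complete intersections}\label{se:ci}

Let $f_1,\dots,f_a\in\IC[x_1,\dots,x_a]$ be homogeneous of degree $d+1$, with no common zero other than the origin. Then they form a regular sequence, and the quotient $A$ has Hilbert series $(1+t+\dots+t^d)^a$. The algebra $A$ is Gorenstein \cite[Ch.~21]{Eis}, so its socle is the one-dimensional component $A_{ad}$. Every nonzero ideal of $A$ meets the socle, and therefore contains it.

\subsection{Theta functions}\label{se:theta}

We refer to \cite[Chs.~2 and 3]{BL}. Let $\Gamma\subset\IC^g$ be a lattice of covolume $|\Gamma|$. Every line bundle on $\IC^g/\Gamma$ can be described by multipliers $\chi(\omega)\exp(\pi H(z,\omega))$, for $\omega\in\Gamma$. Here the $\chi(\omega)$ are nonzero constants and $H$ is a Hermitian form, linear in its first argument. The form $H$ represents the first Chern class. Sections are the entire functions which acquire these multipliers under translation by $\omega$.

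If $H$ is positive definite, the space of sections has dimension $|\Gamma|\det H$, and the higher cohomology vanishes.

For $g=1$, a line bundle of degree $\delta$ has $H(z,\omega)=\delta\,z\bar\omega/|\Gamma|$. It has no nonzero section if $\delta<0$. We denote by $\vartheta_\Gamma$ the odd theta function of degree one, normalized by $\vartheta_\Gamma'(0)=1$. Its zeros are simple and are the points of $\Gamma$.

\section{Computations with the Dunkl operators}\label{se:comp}

Here the coupling is $-M$, as in \eqref{dun}.

\subsection{The intertwining relation}\label{se:c1}

We prove \eqref{inter}. Taking logarithmic derivatives in \eqref{om}, we see that the terms in $1/(x_i-y_i)$ cancel in the sum
\begin{equation}\label{b1}
\Big(\frac{\partial}{\partial x_i}+\frac{\partial}{\partial y_i}\Big)\Omega
=M\,\Omega\sum_{l\neq i}\Big(\frac{1}{x_i-y_l}-\frac{1}{x_l-y_i}\Big).
\end{equation}
Exchanging $x_i$ with $x_l$ has the same effect on $\Omega$ as exchanging $y_i$ with $y_l$. In both cases
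$$
(1-s_{il})\,\Omega=\Omega\,\Big(1-\frac{(x_i-y_i)(x_l-y_l)}{(x_i-y_l)(x_l-y_i)}\Big)
=\Omega\,\frac{(x_i-x_l)(y_l-y_i)}{(x_i-y_l)(x_l-y_i)}\,.
$$
Consequently
$$
\frac{1-s_{il}}{x_i-x_l}\,\Omega+\frac{1-s^y_{il}}{y_i-y_l}\,\Omega
=\Omega\,\frac{(y_l-y_i)-(x_i-x_l)}{(x_i-y_l)(x_l-y_i)}
=\Omega\,\Big(\frac{1}{x_i-y_l}-\frac{1}{x_l-y_i}\Big).
$$
Multiplying by $-M$, summing over $l\neq i$ and adding \eqref{b1} gives $(D_i+D_i^y)\Omega=0$.

\subsection{The generating function}\label{se:c2}

Let $g_i=E(z)^M/(1-x_iz)$ and $j\neq i$. Among the transpositions $s_{jl}$, only $s_{ji}$ can move $g_i$. We have
$$
\frac{\partial g_i}{\partial x_j}=-\frac{Mz}{1-x_jz}\,g_i\,,
\qquad
\frac{1-s_{ji}}{x_j-x_i}\,g_i=\frac{E^M}{x_j-x_i}\Big(\frac{1}{1-x_iz}-\frac{1}{1-x_jz}\Big)=-\frac{z}{1-x_jz}\,g_i\,.
$$
The first expression is $M$ times the second, so $D_jg_i=0$.

\end{document}
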